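\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Alt}{{\textstyle\bigwedge^2}}

\begin{document}

\begin{abstract}
The $k$-profile of a finite group counts its $k$-generated subgroups by
isomorphism type. For almost all finite groups $G$, the least $k$ for which
the $k$-profile determines $G$ is $\Theta((\log\log |G|)^{1/3})$. In the worst
case it is known to be $\Theta(\log |G|)$. We also show that almost all finite
groups have bounded Weisfeiler--Leman dimension.
\end{abstract}

\title[The threshold for subgroup profiles of almost all groups]
{The threshold for subgroup profiles of almost all groups is
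$\Theta((\log\log n)^{1/3})$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Qiao and Zhang recently gave a polynomial-time isomorphism test for groups
given by multiplication tables (see the account in \cite{ZWZ}), and Hajiaghayi
and JafariRaviz \cite{HJ} lowered Babai's bound \cite{Babai} for graph
isomorphism to $n^{O(\log n)}$. The search for these algorithms raised a
structural question that they do not settle: how much of a group can be seen
in its small subgroups?

The \emph{$k$-profile} of a finite group $G$ is the multiset of isomorphism
types of its subgroups that can be generated by at most $k$ elements. Define
the \emph{threshold}
\begin{align*}
k(G) & =\min\{k : \text{every finite group with the $k$-profile of $G$ is
isomorphic to $G$}\}.
\end{align*}
It is at most the minimum number $d(G)$ of generators. Gowers \cite{Gowers}
asked whether it is much smaller, perhaps bounded. Glauberman and Grabowski
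\cite{GG} found groups with $k(G)=\Omega(\sqrt{\log |G|})$. Wilson
\cite{Wilson} then found $p$-groups with $k(G)=d(G)=\log_p|G|-2$, which settles
the order of growth in the worst case.

Those groups are very special. Wilson's argument, for instance, needs the
automorphism group to be transitive on maximal subgroups. We determine the
order of growth for a typical group, and find that it is far smaller, though
still unbounded.

\begin{thm}\label{thm:main}
Fix a prime $p$. Among the isomorphism types of groups $G$ of order $p^\ell$
and nilpotency class $2$, a proportion tending to $1$ as $\ell\to\infty$ satisfy
\begin{align*}
1.25\,(\log_p \ell)^{1/3} & < k(G)\leq 28\,(\log_2 \ell)^{1/3}.
\end{align*}
Moreover, for $k\leq 1.25(\log_p\ell)^{1/3}$, almost every such group shares
its $k$-profile with $p^{(2/27-o(1))\ell^3}$ pairwise nonisomorphic groups.
\end{thm}

In the upper bound $G$ is distinguished from all finite groups, typical or not.

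Say that \emph{almost all finite groups} have a property if, among the
isomorphism types of order at most $n$, the proportion having it tends to $1$.
Li and Qiao \cite{LQ26} have shown that almost all finite groups are $2$-groups
of class $2$. We use their theorem only to pass from $p$-groups to all groups.
With $p=2$ it gives:

\begin{coro}\label{coro:all}
Almost all finite groups $G$ satisfy
\begin{align*}
1.25\,(\log_2\log_2|G|)^{1/3} & < k(G)\leq 28\,(\log_2\log_2|G|)^{1/3}.
\end{align*}
\end{coro}

These groups have $d(G)\sim\frac23\log_2|G|$. So for almost all groups the
threshold is indeed much smaller than $d(G)$, while a bounded $k$ suffices for
almost none. We do not determine the best constant.

\subsection{Further invariants}
The subgroups needed have small order as well as few generators.

\begin{coro}\label{coro:order}
Almost every finite group $G$ is determined by its order together with the
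multiset of isomorphism types of its subgroups of order at most
$\exp(O((\log\log|G|)^{2/3}))$.
\end{coro}

This bound is below every positive power of $\log|G|$.

Brachter and Schweitzer \cite{BS} introduced the Weisfeiler--Leman dimension of
a group. Up to a constant factor it is the number of variables needed to define
the group in first-order logic with counting. Unlike a profile, a formula can
reuse its variables. For almost all groups that makes a difference.

\begin{thm}\label{thm:WL}
There is a constant $c$ such that almost every finite group is defined up to
isomorphism by a first-order sentence with at most $c$ variables. Hence almost
all finite groups have bounded Weisfeiler--Leman dimension.
\end{thm}

The counterparts for random graphs are due to M\"uller \cite{Muller} and
Bollob\'as \cite{Bol90} for reconstruction, and to Babai, Erd\H{o}s and Selkow
\cite{BES} for color refinement. From that subject we borrow the idea of
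locating a substructure that occurs only once. Fixing a few elements of a
random $p$-group and then solving linear equations is the idea behind the
average-case isomorphism test of Li and Qiao \cite{LQ17}. Our model of a random
group is Higman's \cite{Higman}, and Lemma~\ref{lem:rigid} is an estimate of the
kind used by Helleloid and Martin \cite{HM}. The counting in
Section~\ref{sec:count} follows Lov\'asz \cite{Lovasz}.

The exponent $1/3$ arises as follows. In a typical group, $k$ independent
elements satisfy at most $2k$ relations among their roughly $k^2/2$ commutators
and powers. So only about $p^{k^3}$ types of subgroup can occur, and this
number must reach a power of $\ell$ before a profile can hold enough
information. Conversely, we use systems of equations in $O(k)$ unknowns to name
a basis of $G/\Phi(G)$. We then read the structure constants of $G$ from the
solvability of further equations.

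\subsection*{Preliminaries}
The prime $p$ is fixed and vector spaces are over $\Zp$. Let $\mathcal{V}$ be
the variety of groups in which commutators and $p$-th powers are central and
have order dividing $p$. For a vector space $V$ of dimension $r$, let $F(V)$ be
the free group of rank $r$ in $\mathcal{V}$, with Frattini quotient $V$. Put
$M(V)=\Phi(F(V))$, written additively. We require the following.

\begin{thm}[Higman \cite{Higman}]\label{thm:Higman}
If $v_1,\dots,v_r$ is a basis of $V$, then the commutators $v_i\wedge v_j$
$(i<j)$ and the powers $v_i^p$ form a basis of $M(V)$. Let $\dim Z=s$. The map
$\theta\mapsto G_\theta=F(V)/\ker\theta$ induces a bijection from the
$\GL(V)\times\GL(Z)$-orbits of linear surjections $\theta:M(V)\to Z$ to the
isomorphism types of groups in $\mathcal{V}$ of order $p^{r+s}$ with $d(G)=r$.
\end{thm}

We identify $\Phi(G_\theta)$ with $Z$ and write
$\beta(v,w)=\theta(v\wedge w)$ for commutation. The commutators span
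$\Alt V\leq M(V)$. For odd $p$ the map $v\mapsto v^p$ is linear and
$M(V)=\Alt V\oplus V^p$. A subspace $U\leq V$ gives a subspace $M(U)\leq M(V)$,
and $M(U)\cap M(U')=M(U\cap U')$.

Put $M_h=M(\Zp^h)$. Its elements are words in $h$ letters. They can be evaluated
at an $h$-tuple $u$ in $V$, giving $m(u)\in M(V)$, or at an $h$-tuple in any
group of $\mathcal{V}$. In the second case the value does not change when the
arguments are multiplied by central elements of order $p$.

A uniformly random linear map $\Zp^a\to\Zp^b$ fails to be injective with
probability at most $p^{a-b}$, and fails to be surjective with probability at
most $p^{b-a}$. If $a\leq b$ it is injective with probability greater than
$1/4$. We often \emph{reveal} a random $\theta$ on a subspace, that is,
condition on its values there. It is then still uniform on every subspace that
is chosen from the revealed values and meets the revealed subspace trivially.

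\section{What a subgroup profile counts}\label{sec:count}
Call a condition on tuples of group elements \emph{local} if it depends only on
which words are trivial on the tuple. A system of equations is an example. The
following lets us carry information from one group to any other group with the
same profile.

\begin{thm}\label{thm:transfer}
Let $G$ and $H$ be finite groups with the same $k$-profile.
\begin{enumerate}[(a)]
\item A local condition on at most $k$ elements has equally many solutions in
$G$ and in $H$.
\item Let $A$ and $B$ be local conditions on $a$-tuples and $(a+b)$-tuples,
where $a+2b\leq k$. If every solution of $A$ in $G$ extends in exactly $c$ ways
to a solution of $B$, then the same holds in $H$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $R$ be a normal subgroup of the free group $F$ of rank $a\leq k$. The number
of $a$-tuples whose trivial words are exactly $R$ is $|{\rm Aut}(F/R)|$ times the
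number of subgroups isomorphic to $F/R$. This proves (a).

For (b), let $N(g)$ be the number of extensions of a solution $g$ of $A$. The
sums $\sum_g 1$, $\sum_g N(g)$ and $\sum_g N(g)^2$ count the solutions of local
conditions on $a$, $a+b$ and $a+2b$ elements. By (a), $\sum_g (N(g)-c)^2$ has
the same value in both groups, namely $0$.
\end{proof}

In particular $|G|=|H|$, and a local condition on at most $k$ elements that
holds throughout $G$ holds throughout $H$.

\section{Making $p$-groups at random}\label{sec:random}
We next replace counting isomorphism types by choosing $\theta$ uniformly at
random. Call $(r,s)$ \emph{typical} for $\ell$ if
\begin{align}\label{eq:typical}
r+s & =\ell, & 1\leq \varepsilon & :=2s-r\leq 4.
\end{align}

\begin{thm}\label{thm:model}
There are $p^{2\ell^3/27+O(\ell^2)}$ groups of order $p^\ell$ and class $2$.
If $G_\theta$ has an isomorphism-invariant property with probability $1-o(1)$
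for each typical $(r,s)$, then almost all of these groups have it.
\end{thm}

\subsection{Most presentations have no symmetry.}

\begin{lemma}\label{lem:rigid}
Suppose $0.4r\leq s\leq 0.6r$. The expected number of pairs
$(X,Y)\in\GL(V)\times\GL(Z)$ with $X$ nonscalar and $\theta X=Y\theta$ on
$\Alt V$ is $p^{-\Omega(r^2)}$.
\end{lemma}
\begin{proof}
Let $t\geq1$ be the largest dimension of a subspace $U$ with $U\cap XU=0$.
Suppose first that $t\leq r/6$, and put $T=U\oplus XU$. By maximality,
$Xv\in T+\langle v\rangle$ for all $v\notin T$. So $T$ is $X$-invariant and $X$
acts on $V/T$ as a scalar $a$. Thus $X-a$ has rank at most $2t$, and there are
at most $p^{1+4tr}$ such $X$.

Let $W$ be a complement to $U+XU+X^{-1}U$. Both $W$ and $XW$ meet $T$
trivially. So $U\wedge W$ and $XU\wedge XW$ embed in the two summands
$U\otimes V/T$ and $XU\otimes V/T$ of $(T\wedge V)/\Alt T$, and are therefore
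independent. The equation $\theta X=Y\theta$ determines $\theta$ on the second
from its values on the first, so it has probability at most $p^{-st(r-3t)}$.
The expected number of pairs with this $t$ is at most
\begin{align*}
p^{1+4tr+s^2-st(r-3t)} & =p^{-\Omega(r^2)}.
\end{align*}
If $t>r/6$, use a subspace of $U$ of dimension $\lfloor r/6\rfloor$. The
probability is then $p^{-\Omega(r^3)}$, and there are only $p^{O(r^2)}$ pairs.
\end{proof}

\subsection{Counting groups of class $2$.}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Put $E(r,s)=s\binom{r+1}{2}-r^2-s^2$. Its maximum on $r+s=\ell$ is
$E_\ell=\frac{2}{27}\ell^3-\frac49\ell^2+O(\ell)$.

First we count the groups in $\mathcal{V}$. If $s/r\notin[0.4,0.6]$ there are
only $p^{E_\ell-\Omega(\ell^3)}$ maps $\theta$, so assume $s/r\in[0.4,0.6]$.
Lemma~\ref{lem:rigid} covers the stabilizing pairs with $X$ nonscalar. Let $X$
be a scalar $a$ and let $\theta$ be surjective. If $a=1$ then $Y=1$. If
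$a\neq1$ then $p$ is odd, and there are two cases. Either $Y=a^2$ and $\theta$
vanishes on $V^p$, which has probability $p^{-rs}$. Or $\theta(\Alt V)$ lies in
the proper subspace $\ker(Y-a^2)$, which has probability at most
$p^{-\binom r2}$ for each of at most $p^{s^2}$ choices of $Y$.

Hence the expected number of nonidentity pairs stabilizing a surjective
$\theta$ is $o(1)$. By the orbit-counting lemma there are
$\Theta(p^{E(r,s)})$ orbits, and almost all are regular. So an invariant event
of probability $o(1)$ covers a proportion $o(1)$ of the orbits. Now
\begin{align*}
E(r+1,s-1)-E(r,s) & =\tfrac12(r+1)(\varepsilon-4)+\varepsilon-1,
\end{align*}
and this step lowers $\varepsilon=2s-r$ by $3$. Therefore almost all groups of
order $p^\ell$ in $\mathcal{V}$ have $1\leq\varepsilon\leq4$. The abelian ones
are negligible.

It remains to show that the other groups of class $2$ are negligible too. Let
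$A=G/G'$ have rank $r$ and order $p^{r+c}$, and let $B=G'$ have order $p^b$.
If $c=0$ then $G\in\mathcal{V}$, so suppose $c\geq1$. There are $2^{O(\ell)}$
choices for the types of $A$ and $B$. Lift a basis of $A$ to $G$. Then $G$ is
determined by $\binom r2$ commutators and $r$ powers, all in $B$. This gives at
most $p^{b\binom{r+1}{2}}$ groups. If $c\geq3$, the exponent is at most
$\frac2{27}(\ell-3)^3+\frac18\ell^2=E_\ell-\Omega(\ell^2)$.

Now let $c\in\{1,2\}$. As $B$ is a quotient of $\Alt A$, we have $|B^p|\leq p$.
Commutation induces a surjection $\Alt(G/\Phi(G))\to B/B^p$, whose target has
dimension $b'\in\{b-1,b\}$. By the bound just used we may assume
$b'/r\in[0.4,0.6]$. By Lemma~\ref{lem:rigid} these surjections fall into
$O(p^{b'\binom r2-r^2-b'^2})$ orbits. Fix a representative.

Relative to it, $p^{O(\ell)}$ choices specify the images in $G/\Phi(G)$ of a
basis of $A$. Indeed at most two basis elements have order greater than $p$.
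The others can be chosen to lift any prescribed basis of the image of
$\{a\in A:a^p=1\}$, a subspace of codimension at most $2$. Likewise, up to
${\rm Aut}(B)$, there are $p^{O(\ell)}$ ways to identify the target with $B/B^p$.
That leaves $p^{(b-b')\binom r2}$ choices for the commutators and $p^{br}$ for
the powers. The total is $p^{E(r,b)+O(\ell)}$. Since $r+b<\ell$, it is
$p^{E_\ell-\Omega(\ell^2)}$.
\end{proof}

From now on $(r,s)$ is typical and $\theta$ is uniformly random. It is
surjective with probability $1-o(1)$.

\subsection{Few types of small subgroup.}

\begin{prop}\label{prop:lower}
Let $k\leq1.25(\log_p\ell)^{1/3}$. Almost every group of order $p^\ell$ and
class $2$ shares its $k$-profile with $p^{(2/27-o(1))\ell^3}$ isomorphism types.
\end{prop}
\begin{proof}
The probability that $\theta$ has a kernel of dimension greater than $2k$ on
$M(U)$, for some $U\leq V$ with $\dim U\leq k$, is at most
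\begin{align*}
k\,p^{kr}\,p^{(2k+1)\binom{k+1}{2}}\,p^{-(2k+1)s} & \leq p^{-s+O(k^3)}=o(1).
\end{align*}
Suppose there is no such $U$. Let $J\leq G_\theta$ have $d(J)\leq k$, and lift a
basis of its image in $V$ to $J$. The lifts generate a group $F(\Zp^a)/K$ with
$K\leq M_a$ and $\dim K\leq 2k$. Then $J$ is the direct product of that group
and a central $\Zp^c$, where $a+c\leq k$. So $J$ belongs to a fixed list of at
most $(k+1)^2p^{k^3+k^2}\leq\ell^{1.96}$ types, for large $\ell$.

Each type occurs at most $p^{k\ell}$ times. By Theorem~\ref{thm:model}, almost
all of the $f=p^{(2/27+o(1))\ell^3}$ groups thus have one of at most
$p^{\ell^{2.97}}$ profiles. Those of these profiles that belong to fewer than
$fp^{-\ell^{2.98}}$ groups account for only $o(f)$ groups.
\end{proof}

\section{Coordinates in a random group}\label{sec:coordinates}
We now show that short systems of equations can name a basis of $V$, as well as
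a family of subspaces of $Z$ with trivial intersection. Put
\begin{align*}
h & =\lceil(2\log_2r)^{1/3}\rceil.
\end{align*}

Let $\mathcal{K}$ be a set of $p^{5h}$ pairwise nonisomorphic graphs on
$\{1,\dots,h\}$ that are connected and $4$-regular, and have no $4$-cycles and
no nontrivial automorphisms. Such a set exists for large $h$. Indeed there are
$h^{2h}e^{O(h)}$ labeled $4$-regular graphs, almost all of them are connected and
asymmetric, and a proportion bounded away from $0$ have no $4$-cycles
\cite[Chapters 2, 7, 9]{Bol01}.

Give each $\Gamma\in\mathcal{K}$ an Eulerian orientation. Let
$K_\Gamma\leq M_h$ be spanned by one element for each edge $i\to j$, namely
\begin{align*}
e_i\wedge e_j &\quad (p=2), & e_i\wedge e_j+e_i^p &\quad (p>2).
\end{align*}
It has dimension $2h$. A \emph{copy} of $\Gamma$ is a linearly independent
$h$-tuple $u$ in $V$ with $\theta(K_\Gamma(u))=0$.

Given a copy $u$ and two of its entries $x,x'$, define
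\begin{align*}
U&=\langle u\rangle, & Z_0&=\theta(M(U)), &
L(v)&=(\beta(x,v),\beta(x',v))\in Z^2.
\end{align*}
A \emph{program} of length $m$ is a sequence $y_1,\dots,y_m$ in $V$ such that,
for each $j$, both coordinates of $L(y_j)$ lie in
$\theta(M(U+\langle y_1,\dots,y_{j-1}\rangle))$. If $L$ is injective, each term
is the unique solution of two equations in $u$ and the earlier terms. Given a
further vector $v_*$, define
\begin{align}\label{eq:S}
C&=\ker\beta(x,\cdot), &
C_1&=\{w\in C:\beta(x',w)\in\beta(v_*,C)\}, &
S(v)&=\beta(v,C_1).
\end{align}

\begin{thm}\label{thm:coordinates}
With probability $1-o(1)$ there are $\Gamma\in\mathcal{K}$, a copy $u$ of
$\Gamma$, and entries $x,x'$ of $u$ with the following properties.
\begin{enumerate}[(a)]
\item The tuple $u$ is the only copy of $\Gamma$, and
$M(U)\cap\ker\theta=K_\Gamma(u)$.
\item The map $L$ is injective.
\item $V$ has a basis $\mathcal{B}$, each member of which occurs in a program of
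length at most $5h$.
\item There are $v_*\in\mathcal{B}$ and $\mathcal{I}\subseteq\mathcal{B}$ such
that $S(v)+Z_0=Z$ for all $v\in\mathcal{I}$, and
$\bigcap_{v\in\mathcal{I}}S(v)=0$.
\end{enumerate}
\end{thm}

\subsection{A configuration that occurs once.}
Let $\bar K_\Gamma\leq\Alt\Zp^h$ be spanned by the $e_i\wedge e_j$ for the edges
$ij$. It equals $K_\Gamma$ if $p=2$, and otherwise it is the isomorphic
projection of $K_\Gamma$. Put $D(v)=\{w:v\wedge w\in\bar K_\Gamma\}$.

\begin{lemma}\label{lem:types}
Let $\Gamma,\Gamma'\in\mathcal{K}$.
\begin{enumerate}[(a)]
\item If $A\leq\Zp^h$ has dimension $a$ with $0<a<h$, then
$\dim(K_\Gamma\cap M(A))<2a$.
\item The space $D(e_i)$ has dimension $5$ and is spanned by $e_i$ and its
neighbors. If $v$ has two nonzero coordinates then $\dim D(v)\leq3$.
\item If $X\in\GL_h(\Zp)$ maps $K_\Gamma$ to $K_{\Gamma'}$, then
$\Gamma=\Gamma'$ and $X=1$.
\end{enumerate}
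\end{lemma}
\begin{proof}
(a) The space $K_\Gamma\cap M(A)$ embeds in $\bar K_\Gamma\cap\Alt A$. Choose a
set $P$ of $a$ coordinates onto which $A$ projects isomorphically. This
projection embeds $\bar K_\Gamma\cap\Alt A$ in the span of the edges inside $P$.
As $\Gamma$ is connected and $4$-regular, there are fewer than $2a$ such edges.

(b) The first claim is immediate. Suppose the coordinates $v_i,v_j$ are nonzero.
A vector $w\in D(v)$ with $w_i=w_j=0$ is supported on the common neighbors of
$i$ and $j$, and there is at most one of those.

(c) By (b), $X$ permutes the coordinate lines, and so it induces an isomorphism
$\Gamma\to\Gamma'$. Hence $\Gamma=\Gamma'$ and $X={\rm diag}(c_1,\dots,c_h)$. If
$p=2$ we are done. Otherwise the generator for an edge $i\to j$ gives
$c_ic_j=c_i$, and every vertex is the head of an edge.
\end{proof}

\begin{lemma}\label{lem:copies}
Let $N$ be the number of pairs $(\Gamma,u)$ with $u$ a copy of
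$\Gamma\in\mathcal{K}$. Then $\mathbb{E}N\to\infty$, and
$N\geq\frac12\mathbb{E}N$ with probability $1-o(1)$. Conditioned on a given $u$
being a copy of $\Gamma$, it is the only copy of $\Gamma$ with probability
$1-o(1)$.
\end{lemma}
\begin{proof}
There are $(1-o(1))p^{hr}$ independent tuples, and each is a copy of $\Gamma$
with probability $p^{-2hs}$. So $\mathbb{E}N=(1-o(1))p^{(5-\varepsilon)h}$,
which tends to infinity by \eqref{eq:typical}.

Condition on $u$ being a copy of $\Gamma$, and fix $\Gamma'$. We count copies
$u'$ of $\Gamma'$ with $(\Gamma',u')\neq(\Gamma,u)$ according to
$a=\dim(\langle u\rangle\cap\langle u'\rangle)$.
\begin{itemize}
\item For $a=0$ the expected number is at most $p^{hr-2hs}=p^{-\varepsilon h}$.
\item For $0<a<h$ there are at most $p^{(h-a)r+O(h^2)}$ tuples. By
Lemma~\ref{lem:types}(a), each is a copy with probability at most
$p^{-(2h-2a+1)s}$.
\item For $a=h$ there are at most $p^{h^2}$ tuples. By
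Lemma~\ref{lem:types}(c), $K_{\Gamma'}(u')\neq K_\Gamma(u)$, so each is a copy
with probability at most $p^{-s}$.
\end{itemize}
As $r\leq2s$, the total is at most $p^{-\varepsilon h}+p^{-s+O(h^2)}$. Taking
$\Gamma'=\Gamma$ proves uniqueness. Summing over $\Gamma'$ gives
$\mathbb{E}N(N-1)\leq(1+o(1))(\mathbb{E}N)^2$, and Chebyshev's inequality
finishes the proof.
\end{proof}

\subsection{Short programs for a basis.}
The next lemma does not use a copy. Let $U\leq V$ have dimension $O(\log r)$
and contain independent vectors $x,x'$, and define $L$ as before. Reveal
$\theta$ on $M(U)+x\wedge V+x'\wedge V$, and suppose $L$ is injective.

Choose a linear left inverse $\rho:Z^2\to V$ of $L$. Its kernel has dimension
$\varepsilon\leq4$. Put $\rho_1(z)=\rho(z,0)$, $\rho_2(z)=\rho(0,z)$, and
\begin{align*}
v*v' & =\rho_1(\beta(v,v')).
\end{align*}
Choose $e,f_0,\dots,f_w\in V$ independent modulo $U$. All these choices are to
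depend only on the revealed values.

Put $R=\lceil2\sqrt r\rceil$. Suppose $1\leq t,w\leq\log_2r$ and $2^{tw}\geq R$,
and fix a set $\mathcal{C}$ of $R$ matrices in $\{0,1\}^{t\times w}$. Put
$d=\lceil\log_2w\rceil$ and $T=t+2d$. For $c\in\mathcal{C}$ define
$b_j(c)=f_0+\sum_a c_{ja}f_a$, and define $y_j=y_j(c)$ by $y_0=e$ and
\begin{align*}
y_j&=y_{j-1}*b_j(c) && (1\leq j\leq t),\\
y_{j+1}&=y_j*e,\qquad y_{j+2}=y_{j+1}*y_j && (j=t,\,t+2,\dots,T-2).
\end{align*}
The first $t$ steps record the entries of $c$. The remaining steps square
repeatedly, which turns distinct vectors into independent ones.

\begin{lemma}\label{lem:span}
With probability $1-p^{-\Omega(s)}$ the vectors
\begin{align*}
\rho_i(\beta(y_T(c),y_T(c'))) && (i=1,2;\ c,c'\in\mathcal{C})
\end{align*}
span $V$. To find them it suffices to reveal $\theta$ on
$M(E)+x\wedge V+x'\wedge V$, for a subspace $E\geq U$ of dimension
$O(\sqrt r\log r)$.
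\end{lemma}
\begin{proof}
Put $B=\langle f_0,\dots,f_w\rangle$ and
$Y_j=\langle y_j(c):c\in\mathcal{C}\rangle$. Define tensors $\tau_j(c)$ over $B$
by $\tau_0=1$, by $\tau_j=\tau_{j-1}\otimes b_j(c)$ for $j\leq t$, and afterwards
by $\tau_{j+1}=\tau_j$ and $\tau_{j+2}=\tau_j\otimes\tau_j$. We show by induction
on $j$ that
\begin{enumerate}[(i)]
\item the sum $E_j=U+B+Y_0+\dots+Y_j$ is direct, and
\item the vectors $y_j(c)$ satisfy exactly the same linear relations as the
tensors $\tau_j(c)$.
\end{enumerate}
At stage $j$ we will have revealed $\theta$ only within
$M(E_{j-1})+x\wedge V+x'\wedge V$, where $E_{-1}=U+B$.

The case $j=0$ is clear. Each $y_{j+1}(c)$ is the image under $\rho_1\theta$ of
an element of $Y_j\wedge Y'$. Here $Y'$ is one of $B$, $Y_0$, $Y_{j-1}$, and is a
summand of $E_j$ other than $Y_j$. By (i), $Y_j\wedge Y'\cong Y_j\otimes Y'$, and
this space meets the revealed subspace trivially. By (ii), the elements in
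question satisfy the same linear relations as the $\tau_{j+1}(c)$.

Their span $P$ has dimension at most $R$. On $P$ the map $\rho_1\theta$ is
uniformly random with values in $\rho_1(Z)$, a space of dimension at least
$s-4$. Since $\dim E_j=O(\sqrt r\log r)$, the induced map $P\to V/E_j$ is
injective except with probability at most $p^{-s/2}$. This gives (i) and (ii) for
$j+1$.

Now $\tau_T(c)=(b_1(c)\otimes\dots\otimes b_t(c))^{\otimes2^d}$ and $2^d\geq w$.
So every square-free monomial in the entries of $c$ is a coordinate of
$\tau_T(c)$. These monomials span all functions $\{0,1\}^{t\times w}\to\Zp$.
Hence the $\tau_T(c)$ are independent, and $\dim Y_T=R$.

The space $\Alt Y_T$ is still unrevealed and has dimension
$\binom R2\geq2s$. So $\theta$ maps it onto $Z$, except with probability at most
$p^{-s}$. As $V=\rho_1(Z)+\rho_2(Z)$, the lemma follows with $E=E_T$.
\end{proof}

\subsection{Subspaces that separate the center.}

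\begin{lemma}\label{lem:separate}
Let $E\leq V$ have dimension $o(s)$ and contain $x$ and $x'$. Reveal $\theta$ on
$M(E)+x\wedge V+x'\wedge V$. Suppose $L$ is injective and $\beta(x,V)=Z$. Let a
basis $\mathcal{B}$ of $V$, and a subspace $Z_0\leq Z$ with $\dim Z_0\geq h^2/3$,
be chosen from the revealed values. Then
Theorem~\ref{thm:coordinates}(d) holds with probability $1-O(p^{-h})$.
\end{lemma}
\begin{proof}
We have $\dim C=r-s=s-\varepsilon$. Since $L$ is injective, $\beta(x',\cdot)$ is
injective on $C$, and $C\cap\langle x,x'\rangle=\langle x\rangle$.

Put $q=\lceil0.9s\rceil$ and choose $v_*,v_1,\dots,v_q\in\mathcal{B}$ independent
modulo $E+C$. Let $w_1,\dots,w_{s-\varepsilon-1}$ be a basis of a complement to
$\langle x\rangle$ in $C$. Extend $x,x'$ and the $w_j$ to a basis of $E+C$, and
then use $v_*$ and the $v_i$ to extend it to $V$. This basis shows that the
elements $v_*\wedge w_j$ and $v_i\wedge w_j$ are independent modulo the revealed
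subspace. So their images under $\theta$ are independent and uniform.

Reveal $\beta(v_*,C)$ first. With probability $1-O(p^{-h})$,
\begin{align*}
\beta(x',C)+\beta(v_*,C)&=Z, & s-h-5&\leq\dim\beta(v_*,C)\leq s-\varepsilon.
\end{align*}
Assume this. Since $C_1\cong\beta(x',C)\cap\beta(v_*,C)$, we get
\begin{align*}
s-h-9\leq\dim C_1\leq s-2\varepsilon\leq s-2.
\end{align*}

The spaces $S(v_i)$ are now independent of one another. Let $\mathcal{I}$ be the
set of those $v_i$ with $S(v_i)+Z_0=Z$. The map $\beta(v_i,\cdot)$ is uniform on
a complement to $C_1\cap\langle x\rangle$ in $C_1$. So $v_i\notin\mathcal{I}$ has
probability at most $p^{h+10-h^2/3}=o(1)$.

Fix $0\neq z\in Z$. As the $v_i$ are independent modulo $C$, we have
$z\in\langle\beta(v_i,x)\rangle$ for at most one $i$. For every other $i$, a
union bound over $C_1\setminus\langle x\rangle$ shows that $z\in S(v_i)$ has
probability at most $p^{\dim C_1-s}\leq p^{-2}$. Hence $z$ lies in $S(v)$ for all
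$v\in\mathcal{I}$ with probability at most
$(p^{-2}+o(1))^{q-1}\leq p^{-1.3s}$. There are fewer than $p^s$ choices of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
Condition on a given $u$ being a copy of a given $\Gamma$. We show that (a)--(d)
hold, for some $x,x'$, with conditional probability $1-o(1)$, uniformly in
$(\Gamma,u)$. The expected number of pairs $(\Gamma,u)$ that are copies but fail
is then $o(\mathbb{E}N)$. Markov's inequality and Lemma~\ref{lem:copies} give the
theorem.

Uniqueness is part of Lemma~\ref{lem:copies}. Reveal $\theta$ on $M(U)$. With
probability $1-o(1)$ its kernel there is exactly $K_\Gamma(u)$. Assume so. Then
$\dim Z_0=\binom{h+1}{2}-2h$.

Choose $\lfloor h/4\rfloor$ disjoint pairs of vertices of $\Gamma$, the two
vertices in each pair being at distance at least $3$. Each pair gives entries
$x,x'$ of $u$ and a map $L$. By Lemma~\ref{lem:types}(b), $L$ is injective on
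$U$. On a fixed complement to $U$ these maps are independent and uniform. Since
$r\leq2s$, each is injective with probability greater than $1/4$. So with
probability $1-o(1)$ some pair satisfies (b).

It now suffices to show, for each fixed pair, that the probability that (b)
holds while (c) or (d) fails is $O(p^{-h})$. Reveal $\theta$ on
$x\wedge V+x'\wedge V$ for this pair alone. Except with probability $O(p^{-h})$,
\begin{align*}
L(V)+Z_0^2&=Z^2, & \beta(x,V)&=Z.
\end{align*}
Assume these equations and (b). Choose the left inverse $\rho$ with
$\ker\rho\leq Z_0^2$. Then
\begin{align}\label{eq:step}
L(\rho(z,z')) & \in(z,z')+Z_0^2 && (z,z'\in Z).
\end{align}

Put $t=h$ and $w=\lceil h^2/3\rceil$, so that $2^{tw}\geq r^{2/3}\geq R$. The
space $\rho_1(Z_0)$ has dimension at least $\dim Z_0-4\geq h+w+2$. So we can
choose $e,f_0,\dots,f_w$ in it, independent modulo $U$. Apply
Lemma~\ref{lem:span}, and choose $\mathcal{B}$ from the spanning set it provides.

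For a member $\rho_i(\beta(y_T(c),y_T(c')))$ of $\mathcal{B}$, list $e$, the
$b_j(c)$ and $b_j(c')$, the $y_j(c)$ and $y_j(c')$ for $1\leq j\leq T$, and
finally the vector itself. By \eqref{eq:step} this is a program. Its length is
$4t+4d+2\leq5h$, which gives (c). Lemma~\ref{lem:separate} gives (d).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:determined}
If $\theta$ is surjective and satisfies Theorem~\ref{thm:coordinates}, then
$k(G_\theta)\leq22h$.
\end{lemma}
\begin{proof}
Put $G=G_\theta$ and let $H$ have the same $22h$-profile. By
Theorem~\ref{thm:transfer}(a), $|H|=|G|$ and $H\in\mathcal{V}$.

\smallskip\noindent\emph{The starting tuple.}
Put $Q=F(\Zp^h)/K_\Gamma$. By Lemma~\ref{lem:types}(b), $Z(Q)=\Phi(Q)$. Call an
$h$-tuple in a group an \emph{anchor} if it is the image of the standard
generators under an embedding of $Q$. This is a local condition. An anchor in
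$G$ is independent modulo $Z$, since $Z(Q)=\Phi(Q)$. So by
Theorem~\ref{thm:coordinates}(a), the anchors in $G$ are exactly the lifts of
$u$. Hence $H$ has an anchor. Fix one and call it $g$. We write $x,x'$ also for
the corresponding entries of any anchor.

As $L$ is injective, for each anchor in $G$ exactly $p^s$ elements commute with
$x$ and $x'$, and all of them are central and of order dividing $p$. By
Theorem~\ref{thm:transfer} the same holds in $H$. Thus
\begin{align*}
Z' & :=C_H(x,x')=Z(H)
\end{align*}
is elementary abelian of order $p^s$, and it contains $\Phi(H)$.

\smallskip\noindent\emph{The basis.}
For each $v\in\mathcal{B}$ fix a program of length $m\leq5h$ containing $v$.
Write it as a system of equations
\begin{align*}
[x,y_j]&=\mu_j(u,y_1,\dots,y_{j-1}), &
[x',y_j]&=\mu'_j(u,y_1,\dots,y_{j-1}),
\end{align*}
with words $\mu_j,\mu_j'\in M_{h+j-1}$. With any anchor of $G$ in place of $u$,
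the solutions in $G$ are the $p^{sm}$ lifts of the program. By
Theorem~\ref{thm:transfer}(b), with $g$ in place of $u$ the system has a solution
in $H$. Since $C_H(x,x')=Z'$, induction on $j$ shows that it is unique modulo
$Z'$. Let $\hat v\in H$ be the term that corresponds to $v$.

The assignment $v\mapsto\hat v$, for $v\in\mathcal{B}$, defines a homomorphism
$\varphi:F(V)\to H$. It restricts to a linear map $\theta':M(V)\to Z'$.

\smallskip\noindent\emph{The structure constants.}
For $v\in\mathcal{I}$, let $S'(v)$ be the set of commutators $[\hat v,w]$ with
$w\in H$ for which some $w_1\in H$ satisfies
\begin{align*}
[x,w]&=[x,w_1]=1, & [x',w]&=[\hat v_*,w_1].
\end{align*}
This is a subspace of $Z'$. In $G$ the same definition gives the space $S(v)$ of
\eqref{eq:S}. We claim that for all $a,b\in\mathcal{B}$ and $\mu\in M_{h+2}$,
\begin{align}\label{eq:test}
\theta(\mu(u,a,b))\in S(v) &\iff \mu(g,\hat a,\hat b)\in S'(v).
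\end{align}
To see this, let $A$ be the local condition describing an anchor together with
solutions of the four programs for $v_*,v,a,b$. It involves at most $21h$
elements. Let $B$ add the unknowns $w,w_1$, the equations above, and the equation
$[v,w]=\mu$. All solutions of $A$ in $G$ agree modulo $Z$, so they all have the
same number of extensions to $B$. That number is positive exactly when the left
side of \eqref{eq:test} holds. Theorem~\ref{thm:transfer}(b) proves the claim.

Fix $v\in\mathcal{I}$. The elements $a\wedge b$ and $a^p$, for
$a,b\in\mathcal{B}$, give a basis of $M(V)$. Since $S(v)+Z_0=Z$, for each such
basis element $m$ there is $\nu_m\in M_h$ with
$\theta(m)-\theta(\nu_m(u))\in S(v)$. By \eqref{eq:test},
$\theta'(m)-\nu_m(g)\in S'(v)$. Extend $m\mapsto\nu_m$ linearly. Both memberships
then hold for all $m\in M(V)$.

Suppose $\theta'(m)=0$. Then $\nu_m(g)\in S'(v)$. So $\theta(\nu_m(u))\in S(v)$
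by \eqref{eq:test}, and hence $\theta(m)\in S(v)$. This holds for every
$v\in\mathcal{I}$, so $\theta(m)=0$. Thus $\ker\theta'\leq\ker\theta$. The first
has codimension at most $s$ and the second has codimension $s$, so they are
equal.

It follows that $\varphi$ induces a homomorphism $G\to H$ that is injective on
$Z=Z(G)$. A nontrivial normal subgroup of a $p$-group meets the center, so this
homomorphism is injective. As $|G|=|H|$, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives the lower bound and the last assertion. For
large $\ell$ we have $22h\leq28(\log_2\ell)^{1/3}$. So
Theorems~\ref{thm:model} and~\ref{thm:coordinates}, with
Lemma~\ref{lem:determined}, give the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:order}]
We may assume that $G$ is a $2$-group in $\mathcal{V}$ and that
$k=k(G)=O((\log\log|G|)^{1/3})$. Every $k$-generated subgroup of $G$ has order at
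most $2^{k(k+3)/2}$. Let $H$ have order $|G|$ and the same multiset of subgroups
up to this size. Then the number of $k$-tuples of $H$ that generate such a
subgroup is $|G|^k=|H|^k$. So all of them do, and $H$ has the $k$-profile of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WL}]
By \cite{LQ26} and Theorem~\ref{thm:model} it suffices to treat $G_\theta$ for
$p=2$. Take $\lceil\log_2r\rceil$ disjoint pairs $x,x'$ from a fixed basis of
$V$, and let $U^*$ be their span. With probability $1-o(1)$, $\theta$ is
injective on $M(U^*)$, and then each of the maps $L$ is injective on $U^*$. On a
complement to $U^*$ they are independent and uniform. So with probability
$1-o(1)$ one of them is injective.

For each pair separately, apply Lemma~\ref{lem:span} with
$U=\langle x,x'\rangle$, $w=1$ and $t=\lceil\log_2R\rceil$. A union bound shows
that, with probability $1-o(1)$, some pair has $L$ injective and satisfies the
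conclusion of that lemma. Then $Z(G_\theta)=Z$, and $V$ has a basis obtained from
$e$, $f_0$ and $f_0+f_1$ by repeated use of the operations
$(v,v')\mapsto\rho_i(\beta(v,v'))$.

Take as parameters lifts of $x,x',e,f_0,f_1$, and at most eight central elements
that form the coordinates of a basis of $\ker\rho$. We have $y=\rho(z,z')$
exactly when $L(y)-(z,z')\in\ker\rho$. So each operation is definable from the
parameters. By reusing variables, each basis vector is defined, as a coset of the
center, by a formula with a bounded number of variables. Any word in these
vectors can likewise be evaluated one factor at a time.

Consider the sentence asserting that the group lies in $\mathcal{V}$, that its
center has exponent $2$, and that there exist parameters for which:
\begin{itemize}
\item each of the $r$ formulas defines one coset of the center;
\item these cosets form a basis of the central quotient; and
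\item evaluation at them maps $M(V)$ onto the center with kernel $\ker\theta$.
\end{itemize}
It uses a bounded number of variables, it holds in $G_\theta$, and every model of
it is isomorphic to $F(V)/\ker\theta$.
\end{proof}

\end{document}
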